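# Root vectors and disappearing solutions of the wave equation with boundary damping on polygons and polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the wave equation on a bounded polyhedral domain with the boundary condition $\partial_\nu u+\gamma u_t=0$, where $\gamma\ge0$ is piecewise constant. For every polygon and every such $\gamma$, we decide whether the root vectors of the wave operator are complete and whether a non-zero solution can vanish in finite time. One explicit relation between the angles and the dampings governs both questions. In particular, for the absorbing condition $\gamma=1$, the equilateral triangle is the only simple polygon on which completeness and backward uniqueness fail. In any dimension, we prove both properties for all multiples of a given damping outside a closed countable set. If no face or edge is critical, they fail exactly when the Robin Laplacian on a vertex cone has the eigenvalue $-1$.

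## 1. Introduction

Sound in a room with absorbing walls is modelled by
$$u_{tt}-\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u+\gamma u_t=0\ \text{ on }\partial\Omega,\qquad t\ge0,\tag{1.1}$$
where $\nu$ is the outer normal and $\gamma\ge0$. Any expansion into damped modes presupposes that the root vectors of the generator are complete. This fails if there is a *disappearing solution*, that is, a non-zero solution which vanishes identically after a finite time. For a homogeneous string damped at one end, both phenomena occur exactly at $\gamma=1$; see Cox and Zuazua [6].

In higher dimensions, disappearing solutions were studied by Majda [15], who excluded them outside obstacles with analytic data when $\gamma$ omits the value $1$; see also Petkov [19]. For smooth data with $\gamma\neq1$, the stationary problem is elliptic with parameter on all rays off the coordinate axes, and Agmon's method [1] gives completeness in bounded domains. For $\gamma=1$, Renardy [20] proved backward uniqueness in smooth domains whose boundary has positive mean curvature.

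None of these results allows corners. To our knowledge, both questions have remained open for general polygons and polyhedra. The completeness results for rectangular rooms in [4] concern a different eigenvalue problem, in which the frequency in the boundary condition is frozen.

This paper answers both questions for all polygons. Corners turn out to create new critical dampings, while the value $1$ is usually harmless. We also obtain a criterion for polyhedra of any dimension. For a constant damping in three dimensions, it applies to all but an explicit finite set of values of $\gamma$; these values are left undecided.

The critical dampings come from the edge waves of Ursell [21]. That these exhaust the discrete spectrum of the corresponding self-adjoint problems in a sector is shown in [11, 14], and threshold solutions are studied in [10, 18]. We need a version for non-real frequencies and arbitrary unequal dampings, which we derive from the functional equations of Malyuzhinets [16]. In higher dimensions, we combine the recursion over tangent cones known from Robin eigenvalue asymptotics [3, 13] with the complex dilations of Balslev and Combes [2].

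Section 2 states the results. Section 3 reduces completeness to an estimate along rays. Polygons are treated in Section 4 and polyhedra in Section 5.

## 2. The model and main results

### 2.1. The wave operator

Throughout, $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded Lipschitz domain whose closure is a finite simplicial complex. The damping $\gamma\ge0$ is constant on each $(d-1)$-simplex of $\partial\Omega$. In $\mathcal H=H^1(\Omega)\times L^2(\Omega)$ we set
$$A(u,v)=(v,\Delta u),\qquad \operatorname{dom}A=\{(u,v)\in H^1\times H^1:\ \Delta u\in L^2,\ \partial_\nu u+\gamma v=0\},$$
with the boundary condition understood weakly. The operator $A-\frac12$ is maximal dissipative and has compact resolvent. Solutions of (1.1) are the orbits of $e^{tA}$. The root vectors of $A$ are *complete* if their span is dense in $\mathcal H$.

### 2.2. The root vectors on a polygon

Let $d=2$. A *vertex* is a point of $\partial\Omega$ at which the direction of the boundary or the value of $\gamma$ changes. The vertices divide $\partial\Omega$ into *sides*. A vertex with interior angle $\alpha\in(0,2\pi)$ and adjacent dampings $\gamma_1,\gamma_2$ is *resonant* if $\gamma_1,\gamma_2\le1$ and
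$$\arcsin\gamma_1+\arcsin\gamma_2=(2m+1)\alpha\quad\text{for some }m\in\{0,1,2,\dots\}.\tag{2.1}$$
A side is *matched* if $\gamma=1$ on it. A *cluster* is a connected component of the union of all vertices and all matched sides. If no side is matched, the clusters are simply the vertices.

**Theorem 2.1.** *For $d=2$, the following are equivalent.*

1. *The root vectors of $A$ are complete.*
2. *No non-zero solution decays in $\mathcal H$ faster than every exponential.*
3. *There is no disappearing solution.*
4. *Every cluster contains a non-resonant vertex.*

*If these conditions fail, the closed span of the root vectors has infinite codimension.*

**Corollary 2.2.** *Let $\Omega$ be a simple polygon with angles $\alpha_j$, and let $\gamma$ be constant. The conditions of Theorem 2.1 fail exactly in the following two cases:*

1. *$\gamma=\sin\frac{(2m+1)\alpha_j}{2}$ for some $j$ and some integer $m\ge0$ with $(2m+1)\alpha_j<\pi$;*
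2. *$\gamma=1$ and $\Omega$ is an equilateral triangle.*

Indeed, for $\gamma=1$ the only cluster is $\partial\Omega$, and the resonant angles are $\pi/3,\pi/5,\dots$. Since $\sum(\pi-\alpha_j)=2\pi$, only the equilateral triangle has all its vertices resonant. If $n_1,n_2,n_3$ are the distances to its sides, then
$$u=\sum_i f(t+n_i)-3\sum_{i<j}f(t+n_i+n_j)$$
is a disappearing solution for every non-zero $f\in C_c^\infty(0,h)$, where $h$ is the height.

### 2.3. The polyhedral setting

Near any $x\in\overline\Omega$, the domain and the damping coincide with a translate of a *tangent cone* carrying a dilation invariant damping. Splitting off all translations that preserve both, we write this cone as $\mathbb R^{d-k}\times K$ with $K\subset\mathbb R^k$. We call $K$ the *reduced cone* and $k$ the *rank* of $x$ and of $K$. Only finitely many cones occur. Interior points have rank $0$, and the points of rank $d$ are the *vertices*.

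Let $H_K$ be the self-adjoint Robin Laplacian in $L^2(K)$ with the form $\int_K|\nabla u|^2-\int_{\partial K}\gamma|u|^2$. In rank $0$ it is the zero operator on $\mathbb C$. We call $x$ and $K$ *critical* if $-1$ is an eigenvalue of $H_K$, possibly an embedded one.

**Theorem 2.3.** *Let $d\ge2$, and suppose that no point of rank less than $d$ is critical.*

1. *If no vertex is critical, then the root vectors are complete and no non-zero solution decays faster than every exponential.*
2. *If a vertex is critical, then every neighbourhood of it contains the support of a disappearing solution. The closed span of the root vectors then has infinite codimension.*

**Corollary 2.4.**

1. *For every $(\Omega,\gamma)$, the root vectors for the damping $c\gamma$ are complete for all $c>0$ outside a closed countable set.*
2. *Let $d=3$, let $\gamma$ be constant, and let $\alpha_e$ be the dihedral angles. The hypothesis of Theorem 2.3 holds unless $\gamma=1$ or $\gamma=\sin\frac{(2m+1)\alpha_e}{2}$ with $0<(2m+1)\alpha_e<\pi$ and $m$ an integer.*

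## 3. General properties of the wave operator

We write $(u,v)=\int uv$ for the bilinear pairing, $\|\cdot\|$ for the $L^2$ norm of a function, and $H^{-1}(D)$ for the dual of $H^1(D)$.

### 3.1. A symmetry

**Proposition 3.1.** *If the root vectors are complete, then no non-zero solution decays faster than every exponential. If there is a disappearing solution, their closed span has infinite codimension.*

*Proof.* For $F=(f_0,f_1)$ and $G=(g_0,g_1)$ in $\mathcal H$, put
$$B(F,G)=(f_0,g_1)+(f_1,g_0)+\int_{\partial\Omega}\gamma f_0g_0 .$$
This form is bounded and non-degenerate. On $\operatorname{dom}A$, the expression $B(AF,G)=(f_1,g_1)-(\nabla f_0,\nabla g_0)$ is symmetric. Hence $B(e^{tA}F,G)=B(F,e^{tA}G)$.

A root vector $F$ equals $e^{tA}F_t$ for some root vector $F_t$ with $\|F_t\|_{\mathcal H}\le Ce^{Ct}$. If $e^{tA}G$ decays faster than every exponential, then $B(F,G)=B(F_t,e^{tA}G)\to0$. So $B(\cdot,G)$ annihilates all root vectors, which proves the first claim.

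If $e^{tA}G$ first vanishes at $T>0$, the vectors $e^{tA}G$, $0\le t<T$, have distinct extinction times. They are therefore linearly independent, and the second claim follows. ∎

### 3.2. The resolvent

Let $D$ be one of the cones above or a dilate $r\Omega$, $r\ge1$, with the corresponding damping. Define $P_D(z,\zeta):H^1(D)\to H^{-1}(D)$ by
$$(P_D(z,\zeta)u,v)=\int_D(\nabla u\cdot\nabla v+\zeta uv)-z\int_{\partial D}\gamma uv,\qquad P_D(z):=P_D(z,z^2).$$
This operator equals its transpose, so it is invertible as soon as it is bounded below.

The trace inequality $\int_{\partial D}|u|^2\le C\|u\|\,\|u\|_{H^1}$ holds uniformly in $D$. For $|z|=1$, it gives
$$\operatorname{Re}(P_Du,\bar u)\ge\tfrac12\|\nabla u\|^2+(\operatorname{Re}\zeta-C)\|u\|^2.\tag{3.1}$$
By a *cut-off* we mean a smooth function which, together with its gradient, is bounded by a fixed constant. For a cut-off $\chi$,
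$$([P_D,\chi]u,v)=\int_D\nabla\chi\cdot(u\nabla v-v\nabla u).\tag{3.2}$$

Combining (3.1) with the imaginary part of the form, we find $\zeta_0\ge2$ such that $P_D(z,\zeta)$ is uniformly invertible for $|z|=1$, $\operatorname{Re}\zeta\ge-2$ and $|\zeta|\ge\zeta_0$. The same argument applies to $e^{\phi}P_De^{-\phi}$ for bounded real $\phi$ with $|\nabla\phi|\le1$. For these parameters we therefore have the Combes–Thomas estimate
$$\|\chi P_D(z,\zeta)^{-1}\chi'\|\le Ce^{-\operatorname{dist}(\chi,\chi')},\tag{3.3}$$
where $\operatorname{dist}(\chi,\chi')$ is the distance between the supports of the cut-offs.

From now on, $\omega=e^{i\theta}$.

**Proposition 3.2.** *Suppose that for every $\theta\in(0,\pi/2)$ there is $N$ such that*
$$\|u\|_{H^1}\le r^N\|P_{r\Omega}(\omega)u\|_{H^{-1}}$$
*for all large $r$ and all $u\in H^1(r\Omega)$. Then the root vectors are complete.*

*Proof.* The equation $(\lambda-A)(u,v)=(f,g)$ means that
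$$v=\lambda u-f,\qquad P_\Omega(-\lambda)u=g+\lambda f+\gamma f\,dS.$$
The embedding $H^1\subset L^2$ and the trace $H^1\to L^2(\partial\Omega)$ belong to a Schatten class. Hence so does $(1-A)^{-1}$.

A dilation transforms $P_\Omega(r\omega)$ into $r^2P_{r\Omega}(\omega)$. By the hypothesis, complex conjugation and dissipativity, $(\lambda-A)^{-1}$ is polynomially bounded at infinity on every ray off the coordinate axes.

Let $G$ be orthogonal to all root vectors. Then $\langle(\lambda-A)^{-1}F,G\rangle$ is entire for each $F$. It has finite order by Carleman's inequality [7, Section XI.9]. By the Phragmén–Lindelöf principle it is a polynomial, and it tends to zero as $\lambda\to+\infty$. Thus $G$ is orthogonal to $\operatorname{dom}A$, so $G=0$. ∎

## 4. Completeness on polygons

Let $S=\{0<\varphi<\alpha\}$ be a sector in polar coordinates $(\rho,\varphi)$, with damping $\gamma_1$ on $\varphi=0$ and $\gamma_2$ on $\varphi=\alpha$. Put $e(s)=(\cos s,\sin s)$ and
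$$\beta_i=\arcsin\gamma_i\ \text{ if }\gamma_i\le1,\qquad \beta_i=\tfrac\pi2+i\operatorname{arcosh}\gamma_i\ \text{ if }\gamma_i>1 .$$
For $\alpha<\pi$, the distances to the two boundary lines are $n_1=x\cdot e(\pi/2)$ and $n_2=x\cdot e(\alpha-\pi/2)$.

### 4.1. Resonant vertices

Suppose that the vertex is resonant. Then $\alpha<\pi$. Consider the multiset
$$Z=\{\beta_1-2k\alpha:0\le k\le m\}\cup\{2k\alpha-\beta_1:1\le k\le m\}.$$
It consists of $\beta_1$ and $m$ pairs symmetric about $0$. By (2.1), it also consists of $\alpha-\beta_2$ and $m$ pairs symmetric about $\alpha$. Moreover, $Z\subset[\alpha-\pi/2,\pi/2]$. The right endpoint belongs to $Z$ exactly if $\gamma_1=1$, and the left one exactly if $\gamma_2=1$; each is then simple.

For smooth $f$, define the following time-dependent form of Ursell's waves:
$$W_f(t,x)=\sum_{\sigma}\operatorname*{Res}_{s=\sigma}\big[f(t+x\cdot e(s))\,T(s)\big],\qquad T(s)=\prod_{\sigma\in Z}\cot\frac{s-\sigma}2 .$$
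The sum runs over the distinct points of $Z$, and the residues are computed from Taylor expansions in $s$. Clearly $W_f$ solves the wave equation.

On $\varphi=0$, the expression $(\partial_\nu+\gamma_1\partial_t)W_f$ is the sum of the residues of $f'(t+\rho\cos s)(\gamma_1-\sin s)T(s)$. This function is even in $s$, because
$$(\sin s-\sin\beta_1)\cot\frac{s-\beta_1}2=\cos s+\cos\beta_1 .$$
Its residues therefore cancel. The substitution $s\mapsto\alpha-s$ gives the boundary condition on the other side.

Integrating $T$ around a period strip gives $W_f(t,0)=2(-1)^mf(t)$. Furthermore,
$$W_f=\sum_{i:\ \gamma_i=1}a_if(t+n_i)+W_f^\flat.\tag{4.1}$$
Here $W_f^\flat$ is a finite sum of terms $q(x)f^{(l)}(t+x\cdot e(\sigma))$, with $q$ a polynomial and $x\cdot e(\sigma)\ge c|x|$ on $S$. The constants $a_i$ are non-zero since $Z$ has diameter less than $\pi$.

If both sides are matched, then $Z=\{\pi/2-j\alpha:0\le j\le2m\}$. Hence $T(\alpha-s)=-T(s)$ and $a_1=a_2$. Whenever a side is matched, we rescale $W_f$ so that the constants $a_i$ equal $1$.

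**Proposition 4.1.** *If all vertices of some cluster are resonant, there is a disappearing solution.*

*Proof.* Fix small disjoint discs around the vertices of the cluster, and take $0\ne f\in C_c^\infty(0,\varepsilon)$. For $t\ge0$, define $u$ as follows:

- in each disc, $u$ is the function $W_f$ of that vertex;
- outside the discs and near a matched side of the cluster, $u=f(t+n)$, where $n$ is the distance to the side;
- elsewhere, $u=0$.

The term $W_f^\flat$ is supported within $C\varepsilon$ of its vertex. By (4.1), the pieces therefore join smoothly when $\varepsilon$ is small. So $u$ is a non-zero solution of (1.1), and it vanishes for $t\ge\varepsilon$. ∎

### 4.2. Bounded solutions in a sector

Fix $\theta\in(0,\pi/2)$, and put $\|u\|_*=\sup_x\|u\|_{H^1(D\cap B(x,1))}$. A *bounded solution* on $D$ is a function $\psi$ with $\|\psi\|_*<\infty$ and $(P_D(\omega)\psi,v)=0$ for all compactly supported $v\in H^1(D)$.

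On $\mathbb R^2$ the only bounded solution is zero, by the Fourier transform. At a resonant vertex, $W_f(0,\cdot)$ with $f(t)=e^{-\omega t}$ is a non-zero bounded solution. On a half-plane with $\gamma=1$, so is $e^{-\omega n}$. The next lemma, which includes half-planes, shows that there are no others.

**Lemma 4.2.** *Let $\alpha\in(0,2\pi)$ and $\gamma_1,\gamma_2\ge0$. The space of bounded solutions on $S$ has dimension at most one. It is trivial unless $\gamma_1,\gamma_2\le1$ and (2.1) holds.*

*Proof.* Let $\psi\ne0$ be a bounded solution. It is smooth up to the open sides, and $\psi$ and $\nabla\psi$ are bounded for $\rho\ge1$. Near the vertex it solves a Neumann problem with data in every $L^q$, $q<\infty$, so it is Hölder continuous [17]. Rescaled elliptic estimates then give $|\nabla\psi|\le C\rho^{\eta-1}$ for $\rho\le1$, with some $\eta>0$.

*Step 1: a transform of $\psi$.* For $s\in\mathbb C$, put
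$$\xi(s)=\operatorname{Re}s-\arctan(\tan\theta\,\tanh\operatorname{Im}s).$$
The function $\xi$ is odd and commutes with real translations. Moreover,
$$\operatorname{Re}(\omega\cos s)=R(s)\cos\xi(s),\qquad\text{where } R(s)\ge\cos\theta\,\cosh\operatorname{Im}s .$$
Let $V_0=\{|\xi|<\pi/2\}$ and $V=\{-\pi/2<\xi<\alpha+\pi/2\}$. For $s\in V$, choose $\varphi\in[0,\alpha]$ with $s-\varphi\in V_0$, and set
$$G(s)=\int_0^\infty\big(\rho^{-1}\partial_\varphi\psi+\omega\sin(s-\varphi)\psi\big)\,e^{-\omega\rho\cos(s-\varphi)}\,d\rho .$$
Green's formula for $\psi$ and $e^{-\omega x\cdot e(s)}$ shows that this does not depend on $\varphi$. Thus $G$ is holomorphic in $V$. It is bounded wherever $\xi$ stays in a compact subinterval of $(-\pi/2,\alpha+\pi/2)$.

Taking $\varphi=0$ and $\varphi=\alpha$ and using the boundary conditions, we obtain
$$G(s)=(\sin s-\gamma_1)F_1(s),\qquad G(\alpha-s)=(\gamma_2-\sin s)F_2(s),\qquad s\in V_0.\tag{4.2}$$
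Here $F_i(s)=\omega\int_0^\infty\psi\, e^{-\omega\rho\cos s}d\rho$, integrated along the $i$-th side, is even. If $G\equiv0$, then $F_1\equiv0$, so the Cauchy data of $\psi$ vanish on the first side. This is impossible by unique continuation.

*Step 2: continuation.* By (4.2),
$$G(s)=\frac{\gamma_1-\sin s}{\gamma_1+\sin s}\,G(-s),\qquad G(\alpha-s)=\frac{\gamma_2-\sin s}{\gamma_2+\sin s}\,G(\alpha+s).\tag{4.3}$$
These relations continue $G$ meromorphically to $\mathbb C$. In every strip where $\xi$ is bounded, the continuation is bounded for large $|\operatorname{Im}s|$.

A pole on the curve $\xi=-\pi/2$ requires $\sin s=-\gamma_1$. Then $\cos s$ is real or purely imaginary, while $\operatorname{Re}(\omega\cos s)=0$. Hence $\cos s=0$, so that $\gamma_1=1$ and $s=-\pi/2$.

If $\gamma_1=1$, the bound $|F_1(s)|\le C/\cos s$ for real $s\uparrow\pi/2$ gives $G(\pi/2)=0$. By (4.3), the pole at $-\pi/2$ is then at most simple. Likewise, the only possible pole on $\xi=\alpha+\pi/2$ is a simple one at $\alpha+\pi/2$. It requires $\gamma_2=1$, in which case $G(\alpha-\pi/2)=0$.

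It follows that $G(s+\pi/2)G(s-\pi/2)$ is regular and bounded for $0\le\xi\le\alpha$. The factors in (4.3) are inverted by $s\mapsto s+\pi$, so this product is symmetric about both $0$ and $\alpha$. Liouville's theorem yields
$$G(s)\,G(s-\pi)=\text{const}\ne0.\tag{4.4}$$
In particular, $G((\pi+\alpha)/2)\neq0$. This value depends linearly on $\psi$, which proves the bound on the dimension.

*Step 3: the zeros.* By (4.4), $G$ has finitely many zeros in $V$. It has none in $V\setminus V_0$, except for a simple zero at $\pi/2=\beta_1$ when $\gamma_1=1$. In $V_0$, the function $\sin s-\gamma_1$ has the single simple zero $\beta_1$ if $\gamma_1\ne1$, and no zero if $\gamma_1=1$.

Since $F_1$ is even, the zeros of $G$ in $V$, counted with multiplicity, consist of $\beta_1$ and a number $m$ of pairs symmetric about $0$. In the same way, they consist of $\alpha-\beta_2$ and $m$ pairs symmetric about $\alpha$. Computing their sum in both ways gives
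$$\beta_1=\alpha-\beta_2+2m\alpha .$$
As $\operatorname{Im}\beta_i\ge0$, both $\beta_i$ are real. ∎

### 4.3. The estimate on a polygon

Along the matched sides, we reduce the problem to a Laplacian on a graph. Such reductions are familiar for thin networks [9] and for self-adjoint Robin problems [10].

**Proposition 4.3.** *Suppose that every cluster contains a non-resonant vertex. Then, for large $r$,*
$$\|u\|_*\le Cr^2\|P_{r\Omega}(\omega)u\|_{H^{-1}},\qquad u\in H^1(r\Omega).$$

*Proof.* Otherwise there are a sequence $r\to\infty$ and functions $u=u_r$ with
$$\|u\|_*=1,\qquad \varepsilon:=\|P_{r\Omega}(\omega)u\|_{H^{-1}}=o(r^{-2}).$$
We pass to subsequences without further mention.

*Step 1: matched sides.* Consider a matched side of $r\Omega$, with arc length $y\in[0,rL]$ and normal coordinate $n$. Put $\tau(y)=\min(y,rL-y)$. Fix $c_0>0$ so small that $\{0<n<2c_0\tau(y)\}\subset r\Omega$. For $\tau(y)$ larger than a suitable constant, define
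$$M(y)=2\omega\int_0^{c_0\tau(y)}u(y,n)e^{-\omega n}\,dn .$$
This function is bounded uniformly in $r$.

Let $y_-<y<y_+$, with both gaps in $[1,2]$, and let $h$ be the hat function with these nodes. Test $P_{r\Omega}(\omega)u$ with $h\,e^{-\omega n}$, cut off at $n=c_0\tau(y)$. Since $e^{-\omega n}$ satisfies the equation and the boundary condition, only the tangential derivatives contribute, up to $O(e^{-c\tau(y)})$. So the second divided difference of $M$ at these nodes is $O(\varepsilon+e^{-c\tau(y)})$.

Summing twice from the midpoint shows that $M$ differs from an affine function by $O(\varepsilon r^2+e^{-c\tau(y)})$. Since $M$ is bounded, there is an affine function $\ell$ on $[0,L]$ such that, uniformly in $y$,
$$|M(y)-\ell(y/r)|\le Ce^{-c\tau(y)}+o(1).\tag{4.5}$$

*Step 2: values at the vertices.* Around a vertex $p$, the translates of $u$ converge weakly in $H^1_{\rm loc}$ to a bounded solution $\psi_p$ on the sector. By Lemma 4.2, $\psi_p=0$ if $p$ is non-resonant, and we then set $b_p=0$. Otherwise $\psi_p=b_p\psi$, where $\psi=W_f(0,\cdot)$ with $f(t)=e^{-\omega t}$.

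In (4.5), let first $r\to\infty$ at a fixed distance from $p$, and then let this distance tend to infinity. By (4.1), we get $\ell(p)=b_p$ on each matched side ending at $p$. Thus $\ell$ is continuous on each cluster and vanishes at its non-resonant vertices.

*Step 3: slopes at the vertices.* Let $p=0$ be resonant. Let $i$ run over its matched sides, and let $y_i$ be the linear coordinate along the $i$-th side, measured from $p$. Fix a small $\eta>0$. Let $h$ equal $1$ on $(-\infty,\eta r]$, equal $0$ on $[2\eta r,\infty)$, and be affine in between. We test with
$$v=\chi\Big(\psi-\sum_i\big(1-h(y_i)\big)e^{-\omega n_i}\Big),$$
where the cut-off $\chi$ equals $1$ for $|x|\le4\eta r$ and $0$ for $|x|\ge5\eta r$.

By (4.1), $\|v\|_{H^1}=O(r^{1/2})$, and the bracket is $O(e^{-cr})$ together with its gradient where $\nabla\chi\ne0$. The $i$-th subtracted term satisfies the boundary condition exactly on its own side, and up to $O(e^{-cr})$ on the other one. Hence $P_{r\Omega}(\omega)v=-\chi\sum_ih''(y_i)e^{-\omega n_i}$ up to an exponentially small error. Pairing with $u$ gives
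$$\frac1{\eta r}\sum_i\big(M_i(\eta r)-M_i(2\eta r)\big)=O(\varepsilon r^{1/2}+e^{-cr})=o(r^{-1}).$$
So the slopes of $\ell$ leaving $p$ add up to zero.

*Step 4: conclusion.* By Steps 2 and 3, integration by parts gives $\int|\ell'|^2=0$ on each cluster. Each cluster contains a non-resonant vertex, so $\ell=0$. A resonant vertex is not a cluster by itself and therefore has a matched side. Consequently, all $\psi_p$ vanish.

Choose points $x_r$ with $\|u\|_{H^1(B(x_r,1))}\ge\frac12$. By (3.1) and (3.2), $\|u\|_{L^2(B(x_r,2))}\ge c$. By Rellich's theorem, the translates of $u$ around $x_r$ converge to a non-zero bounded solution on the plane, a half-plane, or the sector at a vertex.

The plane and the sectors have been excluded. By Lemma 4.2, the limit is $be^{-\omega n}$ with $b\neq0$, at a matched side. But then $b=\lim M(y_r)$ for points with $\tau(y_r)\to\infty$, and (4.5) gives $b=0$. This is a contradiction. ∎

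Since $\|u\|_{H^1(r\Omega)}\le Cr\|u\|_*$, Propositions 4.3 and 3.2 show that condition 4 of Theorem 2.1 implies condition 1. Propositions 3.1 and 4.1 give the other implications and the codimension. This proves Theorem 2.1.

## 5. Polyhedra

### 5.1. Localization and dilations

Let $K\subset\mathbb R^k$ be a reduced cone. Its tangent cone at a non-zero point has the form $\mathbb R^{k-k'}\times K'$, where $K'$ is a reduced cone of $\Omega$ of rank $k'<k$. We call such $K'$ *subordinate* to $K$. This relation is transitive.

Cover $\overline K\setminus\{0\}$ by finitely many open cones $O_i$, $i\ge1$, such that in $O_i$ the cone $K$ and its damping agree with one of these tangent cones, $X_i$. Choose a smooth partition of unity $\sum_{i\ge0}\chi_i=1$ on $K$ as follows. The function $\chi_0$ has compact support. For $i\ge1$, $\chi_i$ is supported in $O_i\setminus\{0\}$ and is homogeneous of degree zero near infinity.

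Choose $\tilde\chi_i$ of the same kind, equal to $1$ within a fixed positive distance of $\operatorname{supp}\chi_i$. Finally, dilate all these functions by $L\ge1$, keeping the notation. Their gradients are then $O(1/L)$, and $\operatorname{dist}(\nabla\tilde\chi_i,\chi_i)\ge cL$.

**Lemma 5.1.** *Let $|z|=1$ and $\zeta\in\mathbb C$.*

1. *If $P_K(z,\zeta+t)$ is invertible for all $t\ge0$, then so is $P_{\mathbb R^m\times K}(z,\zeta)$. For $\zeta$ in a bounded set, the inverse has norm at most $C+C\sup_{t\ge0}\|P_K(z,\zeta+t)^{-1}\|$.*
2. *If all $P_{X_i}(z,\zeta)$ are invertible, then $P_K(z,\zeta)$ is Fredholm of index zero.*
3. *If $P_X(z,\zeta)$ is invertible for every tangent cone $X$ of $\Omega$, then $P_{r\Omega}(z,\zeta)$ is uniformly invertible for large $r$.*

*Proof.* For (1), the Fourier transform in $\mathbb R^m$ gives an inverse on $L^2$. The resolvent identity at the point $\zeta_0$, used on both sides, extends it to a map $H^{-1}\to H^1$.

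For (2), estimate $\chi_iu$ by the hypothesis and $\chi_0u$ by (3.1). By (3.2),
$$\|u\|_{H^1}\le C\|P_Ku\|_{H^{-1}}+CL^{-1}\|u\|_{H^1}+C\|\chi_0u\| .$$
For large $L$, this shows that $P_K$ has closed range and a finite-dimensional kernel. As it equals its transpose, it is Fredholm of index zero.

For (3), argue in the same way with the $r$-dilate of a fixed fine partition of unity on $\overline\Omega$. The last term is then absent. ∎

On $L^2(K)$, let $U(r)f=r^{k/2}f(r\,\cdot)$ for $r>0$. Then
$$P_K(rz,r^2\zeta)\,U(r)=r^2\,U(r)P_K(z,\zeta).\tag{5.1}$$
The next two lemmas adapt the method of [2]. A family of reduced cones is *closed* if it contains all cones subordinate to its members.

**Lemma 5.2.** *Let $\mathcal K$ be a closed family and $I\subset[0,\pi/2)$ a compact interval. Let $\Sigma\subset\mathbb C$ satisfy $\Sigma+e^{-2i\theta}[0,\infty)\subset\Sigma$ for all $\theta\in I$. Suppose that, for one $\theta\in I$, the operators $P_K(\omega,\omega^2w)$ are invertible for all $K\in\mathcal K$ and $w\in\Sigma$. Then this holds for every $\theta\in I$.*

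*Proof.* We use induction on the rank; rank $0$ is trivial. Fix $K$ and $w$. By the induction hypothesis and Lemma 5.1, $P_K(z,z^2w)$ is Fredholm for $z\in e^{iI}$. By (5.1), it is Fredholm in an open sector containing this arc.

It is invertible at one point of the sector. By the analytic Fredholm theorem, the set where it is not invertible is discrete. By (5.1), this set is also dilation invariant, so it is empty. ∎

We apply the lemma to the lower half-plane, starting from the self-adjoint case $\theta=0$. For every reduced cone we obtain:
$$P_K(\omega,\omega^2w)\ \text{ is invertible whenever }\operatorname{Im}w<0\text{ and }0\le\theta<\pi/2.\tag{5.2}$$

### 5.2. Completeness

**Lemma 5.3.** *Suppose that no cone subordinate to $K$ is critical, and let $0<\theta<\pi/2$. Then $P_K(\omega)$ is Fredholm of index zero, and it is invertible exactly when $K$ is not critical.*

*If $K$ is critical, there is a real $\psi\ne0$ such that $\psi_z=U(z)\psi$ extends holomorphically to $\operatorname{Re}z>0$, with values in $H^1(K)$, and $P_K(z)\psi_z=0$.*

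*Proof.* Again we use induction on the rank, starting from the trivial rank $0$. For subordinate $K'$, the operator $P_{K'}(\omega,\omega^2+t)$ is invertible for $t=0$ by the induction hypothesis, and for $t>0$ by (5.2). By Lemma 5.1, $P_K(\omega)$ is Fredholm of index zero. Hence $P_K(\omega,\omega^2w)^{-1}$ is meromorphic near $w=1$.

Write $U(r)=r^{i\Lambda}$ with $\Lambda$ self-adjoint, and put $U(z)=z^{i\Lambda}$. Let $\mathcal D$ be the set of vectors with compact spectral support for $\Lambda$. It is invariant under $U(z)$ and under complex conjugation, and it is a core for $U(\omega)=e^{-\theta\Lambda}$. For $f,g\in\mathcal D$ and $\operatorname{Im}w<0$,
$$(f,(H_K+w)^{-1}g)=z^2\big(U(z)f,\ P_K(z,z^2w)^{-1}U(z)g\big).$$
This holds for $z>0$ by (5.1), and for $z=\omega$ by (5.2) and analytic continuation.

Multiply by $w-1$ and let $w\to1$ vertically. The left side tends to $(f,\Pi g)$, where $\Pi$ is the orthogonal projection onto $\ker(H_K+1)$. So $\omega^2P_K(\omega,\omega^2w)^{-1}$ has at most a simple pole at $1$. Its residue $\Pi_\omega$ satisfies
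$$(f,\Pi g)=(U(\omega)f,\ \Pi_\omega U(\omega)g).$$
Thus $\Pi_\omega=0$ exactly when $\Pi=0$, which proves the first claim.

If $\Pi\neq0$, choose a real $g\in\mathcal D$ with $\psi:=\Pi g\ne0$. The last identity gives
$$|(U(\bar\omega)f,\psi)|\le C_\theta\|f\|,\qquad f\in\mathcal D .$$
As $\mathcal D$ is a core and $\psi$ is real, $\psi$ lies in the domains of $e^{\pm\theta\Lambda}$ for all $\theta<\pi/2$. So $\psi_z$ is holomorphic in $\operatorname{Re}z>0$ with values in $L^2$.

For large $\zeta>0$, the identity $\psi_z=(\zeta-z^2)P_K(z,\zeta)^{-1}\psi_z$ continues from $z>0$ to any given half-disc. This gives the remaining claims. ∎

*Proof of Theorem 2.3(1).* By Lemma 5.3, (5.2) and Lemma 5.1(1), $P_X(\omega)$ is invertible on every tangent cone $X$ for $0<\theta<\pi/2$. Now apply Lemma 5.1(3) and Propositions 3.2 and 3.1. ∎

*Proof of Corollary 2.4.* By scaling, $K$ is critical for $c\gamma$ exactly when $-c^{-2}$ is an eigenvalue of $H_K$. Only countably many $c$ arise in this way, and they are bounded away from zero.

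If no cone is critical for some $c$, then all $P_K(e^{i\pi/3})$ are invertible. They remain so for nearby $c$. By Lemma 5.3 and induction on the rank, no cone is critical for those values either. This proves (1).

A half-line is critical exactly when $\gamma=1$. For $\gamma\neq1$, Lemmas 5.3 and 4.2 show that a critical sector must satisfy (2.1). This proves (2). ∎

### 5.3. Rays close to the imaginary axis

To build a compactly supported wave from $\psi_z$, we must control its growth as $\arg z\to\pi/2$. In this subsection,
$$\pi/3\le\theta<\pi/2,\qquad \delta=\cos\theta\le\tfrac12 .$$
The exponents $p,q$ may increase from line to line but do not depend on $\theta$. Constants can be absorbed into powers of $\delta$.

**Lemma 5.4.** *Let $\mathcal K$ be a closed family of non-critical cones. There is $p$ such that, for $X=\mathbb R^m\times K$ with $K\in\mathcal K$ and $m\le d$,*
$$\|\chi P_X(\omega,\zeta)^{-1}\chi'\|\le\exp\big(\delta^{-p}-\delta^p\operatorname{dist}(\chi,\chi')\big)\tag{5.3}$$
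*holds at $\zeta=\omega^2$ for all cut-offs $\chi,\chi'$.*

*Proof.* For $0<a\le1$, consider the quadrant and the rectangle
$$Q(a)=\{\zeta:\operatorname{Re}(\zeta-\omega^2)\ge-a\delta,\ \operatorname{Im}(\zeta-\omega^2)\ge-a\delta\},$$
$$\mathcal R(a)=Q(a)\cap\{\operatorname{Re}\zeta\le2\zeta_0,\ \operatorname{Im}\zeta\le2\zeta_0\}.$$
We prove (5.3) on all of $Q(a)$, for some $a$ independent of $\theta$. By (3.3), only $|\zeta|\le\zeta_0$ needs attention.

*Step 1: invertibility.* The set $\Sigma=\omega^{-2}Q(a)$ has the invariance required in Lemma 5.2 for $I=[\pi/3,\theta]$. Its points have the form
$$w=1+O(a\delta)+\rho e^{i\phi},\qquad \rho\ge0,\quad -2\theta\le\phi\le\pi/2-2\theta .$$
Here $\sin\phi\le-\delta$. Hence either $\operatorname{Im}w<0$ or $|w-1|\le Ca$.

For small $a$, the hypothesis of Lemma 5.2 therefore holds at the angle $\pi/3$, by (5.2) and Lemma 5.3. So $P_K(\omega,\zeta)$ is invertible on $Q(a)$ for all $K\in\mathcal K$.

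*Step 2: a norm bound implies decay.* Suppose that
$$\|P_K(\omega,\zeta)^{-1}\|\le\exp(\delta^{-p})\quad\text{on }Q(a).\tag{5.4}$$
By Lemma 5.1(1), the same holds for $X$. On the top side of $\mathcal R(a)$ we also have (3.3). Seen from a point $\zeta\in Q(a/2)$ with $|\zeta|\le\zeta_0$, this side has harmonic measure at least $c\delta^2$. The two-constants theorem gives (5.3) on $Q(a/2)$.

*Step 3: induction on the rank.* In rank $0$, (5.4) holds because $|\zeta|\ge\delta/2$ on $Q(1)$. Suppose that (5.3) holds on $Q(a)$ for the cones subordinate to $K$. We prove (5.4) for $K$ on $Q(a/2)$.

Put $\zeta_1=(1+i)\zeta_0$ and
$$Y_0=\tilde\chi_0P_K(\omega,\zeta_1)^{-1}\chi_0,\qquad Y(\zeta)=Y_0+\sum_{i\ge1}\tilde\chi_iP_{X_i}(\omega,\zeta)^{-1}\chi_i .$$
On $H^{-1}(K)$ we have
$$P_K(\omega,\zeta)Y(\zeta)=I+E(\zeta)+(\zeta-\zeta_1)Y_0,$$
where $E$ collects the terms containing $[P_K,\tilde\chi_i]$. Take $L=\delta^{-q}$ with $q$ large. By (3.2), (3.3) and (5.3), $\|E(\zeta)\|\le\frac12$ on $Q(a)$.

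The operator $Y_0$ maps $H^{-1}$ boundedly to $H^1$ functions supported in a ball of radius $CL$. Its singular values on $H^{-1}$ are therefore $O(L^2j^{-2/k})$. Thus
$$J(\zeta)=(\zeta-\zeta_1)Y_0(I+E(\zeta))^{-1}$$
has Schatten norm $\|J\|_d\le CL^2$ on $\mathcal R(a)$. Its regularized determinant $\mathfrak d(\zeta)=\det_d(I+J(\zeta))$ is holomorphic, and $\mathfrak d(\zeta_1)=1$. Carleman's inequalities [7, Section XI.9] state that
$$|\mathfrak d|+\|\mathfrak d\,(I+J)^{-1}\|\le\exp\big(C+C\|J\|_d^d\big).$$

Where $\mathfrak d\neq0$, we have $P_K^{-1}=Y(I+E)^{-1}(I+J)^{-1}$. So, with $N=\delta^{-p}$ for a larger $p$,
$$N-\log|\mathfrak d|\ge0,\qquad \log\|P_K^{-1}\|\le N-\log|\mathfrak d|\qquad\text{on }\mathcal R(a).$$

Let $\mu_\zeta$ be the harmonic measure of $\mathcal R(a)$ at $\zeta$. For $\zeta\in Q(a/2)$ with $|\zeta|\le\zeta_0$, Harnack's inequality gives $\mu_\zeta\le\delta^{-q}\mu_{\zeta_1}$. Both $\log|\mathfrak d|$ and, by Step 1, $\log\|P_K^{-1}\|$ are subharmonic. Therefore
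$$\log\|P_K(\omega,\zeta)^{-1}\|\le\int(N-\log|\mathfrak d|)\,d\mu_\zeta\le\delta^{-q}\int(N-\log|\mathfrak d|)\,d\mu_{\zeta_1}\le\delta^{-q}N.$$
This is (5.4) on $Q(a/2)$, and Step 2 completes the induction. ∎

### 5.4. Disappearing solutions

*Proof of Theorem 2.3(2).* Place the critical vertex at the origin. Let $K$ be its cone, and take $\psi_z$ from Lemma 5.3.

*Step 1: growth of $\psi_z$.* Let $\theta$ and $\delta$ be as in Section 5.3. For $i\ge1$,
$$\chi_i\psi_\omega=\chi_iP_{X_i}(\omega)^{-1}[P_K,\tilde\chi_i]\psi_\omega .$$
By (3.1), $\|\psi_\omega\|_{H^1}\le C\|\psi_\omega\|$. Applying Lemma 5.4 with $L$ proportional to $\rho$, we obtain
$$\|\psi_\omega\|_{L^2(|x|>\rho)}\le\exp(\delta^{-p}-\delta^p\rho)\,\|\psi_\omega\|.\tag{5.5}$$
Consequently $\||x|\psi_\omega\|\le\delta^{-q}\|\psi_\omega\|$. Since $\partial_\theta\psi_\omega=i(x\cdot\nabla+d/2)\psi_\omega$,
$$\Big|\frac{d}{d\theta}\|\psi_\omega\|^2\Big|\le2\|\nabla\psi_\omega\|\,\||x|\psi_\omega\|\le C\delta^{-q}\|\psi_\omega\|^2 .$$
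Integrating in $\theta$ and using scaling and complex conjugation, we find $p$ such that
$$\|\psi_z\|_{H^1}\le C|z|\exp\big((|z|/\operatorname{Re}z)^p\big),\qquad |z|\ge1,\ \operatorname{Re}z>0.\tag{5.6}$$

*Step 2: the solution.* We use a contour of the kind employed for Gevrey solutions of abstract Cauchy problems [5]. Put $b=p/(p+1)$ and fix $\kappa\in(b,1)$. Let $\Gamma$ be the boundary of
$$\mathcal G=\{|z|\ge1:\operatorname{Re}z\ge|z|^b\}.$$
In $\mathcal G$, (5.6) gives $\|\psi_z\|_{H^1}\le C|z|e^{|z|^b}$, while $\operatorname{Re}z^\kappa\ge c|z|^\kappa$. Therefore
$$u(t)=\int_\Gamma e^{-zt-z^\kappa}\psi_z\,dz$$
belongs to $C^\infty(\mathbb R;H^1(K))$. It solves (1.1) on $K$ for all real $t$, since $P_K(z)\psi_z=0$. By Cauchy's theorem, $u(t)=0$ for $t\ge0$.

*Step 3: its support.* Let $g\in L^2(K)$ be supported in $|x|\ge\rho$. On the rays $\arg z=\pm\pi/3$, (5.5) and scaling give $|(\psi_z,g)|\le Ce^{-c\rho|z|}$.

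For $-c\rho\le t\le0$, the function $e^{-zt-z^\kappa/2}(\psi_z,g)$ is thus bounded on these rays and on $\Gamma$. It has exponential type in $\mathcal G$. The rays divide $\mathcal G$ into three parts, each contained in a sector of opening less than $\pi$. By the Phragmén–Lindelöf principle [12], the function is bounded in $\mathcal G$. Cauchy's theorem now gives $(u(t),g)=0$. Hence $u(t)$ is supported in $|x|\le|t|/c$.

*Step 4: it is not zero.* Suppose that $u=0$ on $(-T,0)$ for some $T>0$. For large real $w$,
$$0=\int_{-T}^0e^{wt}u(t)\,dt=\int_\Gamma\frac{1-e^{(z-w)T}}{w-z}\,e^{-z^\kappa}\psi_z\,dz=\pm2\pi i\,e^{-w^\kappa}\psi_w+O(e^{-wT})$$
in $L^2(K)$. This is impossible, because $\|\psi_w\|=\|\psi\|$ and $\kappa<1$.

So $u(t_0)\ne0$ for some $t_0<0$ arbitrarily close to zero. By Step 3, the function $u(t_0+t)$, $t\ge0$, is supported in an arbitrarily small neighbourhood of the vertex. Extended by zero, it is a disappearing solution on $\Omega$. The statement on the codimension follows from Proposition 3.1. ∎

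## References

For the standard facts on Schatten classes, regularized determinants and analytic Fredholm families used above, see [7, 8].

1. S. Agmon, On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems, *Comm. Pure Appl. Math.* 15 (1962).
2. E. Balslev and J.-M. Combes, Spectral properties of many-body Schrödinger operators with dilatation-analytic interactions, *Comm. Math. Phys.* 22 (1971).
3. V. Bruneau and N. Popoff, On the negative spectrum of the Robin Laplacian in corner domains, *Anal. PDE* 9 (2016).
4. M. Calafà, Y. Xia, J. Brunskog and C.-H. Jeong, Evaluation of acoustic Green's function in rectangular rooms with general surface impedance walls, arXiv:2602.09594.
5. J. Chazarain, Problèmes de Cauchy abstraits et applications à quelques problèmes mixtes, *J. Funct. Anal.* 7 (1971).
6. S. Cox and E. Zuazua, The rate at which energy decays in a string damped at one end, *Indiana Univ. Math. J.* 44 (1995).
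7. N. Dunford and J. T. Schwartz, *Linear Operators, Part II*, Interscience, 1963.
8. I. C. Gohberg and M. G. Kreĭn, *Introduction to the Theory of Linear Nonselfadjoint Operators*, Amer. Math. Soc., 1969.
9. D. Grieser, Spectra of graph neighborhoods and scattering, *Proc. London Math. Soc.* 97 (2008).
10. M. Khalile, T. Ourmières-Bonafos and K. Pankrashkin, Effective operators for Robin eigenvalues in domains with corners, *Ann. Inst. Fourier* 70 (2020).
11. A. I. Komech, A. E. Merzon and P. N. Zhevandrov, On completeness of Ursell's trapping modes, *Russian J. Math. Phys.* 4 (1996).
12. B. Ya. Levin, *Lectures on Entire Functions*, Amer. Math. Soc., 1996.
13. M. Levitin and L. Parnovski, On the principal eigenvalue of a Robin problem with a large parameter, *Math. Nachr.* 281 (2008).
14. M. A. Lyalinov, A comment on eigenfunctions and eigenvalues of the Laplace operator in an angle with Robin boundary conditions, *J. Math. Sci.* 252 (2021).
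15. A. Majda, Disappearing solutions for the dissipative wave equation, *Indiana Univ. Math. J.* 24 (1975).
16. G. D. Malyuzhinets, Excitation, reflection and emission of surface waves from a wedge with given face impedances, *Soviet Phys. Dokl.* 3 (1958).
17. R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, *J. Differential Equations* 251 (2011).
18. K. Pankrashkin, Non-resonant angles in a Robin eigenvalue problem, arXiv:2610.13601.
19. V. Petkov, Location of eigenvalues for the wave equation with dissipative boundary conditions, arXiv:1504.06408.
20. M. Renardy, A backward uniqueness result for the wave equation with absorbing boundary conditions, *Evol. Equ. Control Theory* 4 (2015).
21. F. Ursell, Edge waves on a sloping beach, *Proc. Roy. Soc. London A* 214 (1952).
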